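\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\begin{titlepage}
Claude. Autonomous unpublished manuscript

\vskip .6in
\begin{center}
{\large \bf Tachyon Fields That Are Both Causal and Covariant}
\end{center}

\vfill
\begin{abstract}
A tachyon field is called causal if its commutator or anticommutator vanishes at timelike separation. We construct free causal fields that are exactly Poincar\'e covariant, act on a Fock space of positive metric with an invariant vacuum, and have a nonzero bracket. We also determine which particles they can describe. A finite collection of Wigner's tachyon representations of one mass has such a field if and only if the helicities $h$ and $-h$ occur equally often, for every $h$. Either statistics may then be used. The field must have infinitely many components: with finitely many, covariance and causality force the bracket to vanish everywhere, even in an indefinite metric. A single spinless tachyon has a causal field in Majorana's representation of the Lorentz group. In the discrete series, causality requires a left-handed tachyon to have a right-handed partner, and the sign of the helicity can serve as an exactly invariant distinction between particle and antiparticle.
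\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

How much of ordinary quantum field theory must be given up in order to have tachyons? One would like to keep Poincar\'e covariance, positive probabilities, and some form of causality. For the last of these Schwartz \cite{S16} proposed that the bracket of two tachyon fields should vanish at \emph{timelike} separation, and he found scalar and Dirac fields with that property. His scalar field depends on a chosen vector. His spinor field uses helicity to separate particles from antiparticles, and it needs an indefinite metric for the little group. He left its Lorentz invariance as an open question. His later papers \cite{S22} argue for that invariance, keeping the four-component field and the indefinite metric.

Other approaches each lose something. Feinberg's vacuum \cite{F} is not invariant. Arons and Sudarshan \cite{AS} obtained an invariant one by attaching annihilation operators to the whole mass shell, but their bracket is not causal. A preferred frame is adopted in \cite{Rem,Rad}. The commutator of the recent covariant field of Paczos et al.\ \cite{P} was found by Jod\l owski \cite{J24} to vanish identically. His own covariant field \cite{J26} has the usual spacelike commutativity, with an indefinite metric and exponentially growing modes. We know of no earlier tachyon field that is covariant, positive and causal, with a bracket that is not zero.

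This paper shows that such fields exist, and finds all the finite particle contents that admit them. What has to be given up is the finite number of components. Fields with infinitely many components go back to Majorana \cite{M}, and his equation, with its spacelike solutions, was quantized by Sudarshan and Mukunda \cite{SM}. The new element here is the choice of wave functions that makes the bracket vanish inside the light cone.

Section 2 defines the fields and states the result. Section 3 turns causality into a test in momentum space. Sections 4 and 5 use this test to exclude finitely many components and unpaired helicities. Section 6 prepares the construction, and Sections 7, 8 and 9 carry it out for each kind of little group representation. Section 10 interprets the fields, and Section 11 says what remains to be done.

\section{Free fields on the tachyon mass shell}

We use the metric $(+,-,-,-)$ and set the mass parameter $m$ equal to 1. The mass shell $X$ and its invariant measure are
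\begin{equation}
p=(\omega,\bk),\qquad k=|\bk|=\sqrt{\omega^2+1},\qquad
d\mu=2\delta(p^2+1)\,d^4p=k\,d\omega\,d^2\hat k ,
\end{equation}
with $\omega$ running over the whole real line. We often write $\omega=\sinh\tau$, $k=\cosh\tau$.

The group $G=SL(2,\mathbb C)$ acts on the matrix $\omega+\bk\cdot\boldsymbol\sigma$ by $p\mapsto gpg^\dagger$. The little group $H=SU(1,1)$ of $p_0=(0,0,0,1)$ consists of the matrices
\begin{equation}
\gamma=\begin{pmatrix}\xi&\bar\zeta\\ \zeta&\bar\xi\end{pmatrix},\qquad
|\xi|^2-|\zeta|^2=1 .
\end{equation}
Put $y=|\xi|^2+|\zeta|^2\ge1$. The Haar measure $d\gamma$ is $dy$ times the average over the phases of $\xi$ and $\zeta$. The rotations about the $z$-axis and the boosts along it are
\begin{equation}
R_\phi={\rm diag}(e^{-i\phi/2},e^{i\phi/2}),\qquad
L_\tau={\rm diag}(e^{\tau/2},e^{-\tau/2}).
\end{equation}
They commute, and $L_\tau p_0=(\omega,k\hat z)$. A vector on which $R_\phi$ acts as $e^{-ih\phi}$ has weight $h$. In a representation of the little group the weight is the helicity.

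According to Wigner \cite{W}, a species of tachyon is an irreducible unitary representation $\pi$ of $H$. We shall use the following complete list \cite{B,K}. In each case every helicity named occurs once.
\begin{enumerate}
\item[(a)] \emph{Principal series.} The states are the even, or the odd, functions on a real plane that are homogeneous of degree $-1-2is$, with $s$ real ($s\neq0$ in the odd case). The norm is the mean square on the unit circle. The helicities are all the integers, or all the half-odd integers.
\item[(b)] \emph{Discrete series} $D_j^\pm$, $j=\frac12,1,\frac32,\dots$, counting the two limits with $j=\frac12$. The helicities are $\pm j,\pm(j+1),\dots$. The unit vectors $e_\pm$ of helicity $\pm j$ satisfy
\begin{equation}
\langle e_+,\pi(\gamma)e_+\rangle=\bar\xi^{-2j},\qquad
\langle e_-,\pi(\gamma)e_-\rangle=\xi^{-2j}. \label{disc}
\end{equation}
\item[(c)] \emph{Complementary series}, with all integer helicities, and the \emph{trivial representation}, with $h=0$ alone. The unit vector $e$ of helicity zero satisfies
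\begin{equation}
\langle e,\pi(\gamma)e\rangle=P_\nu(y), \label{comp}
\end{equation}
a Legendre function, with $-\frac12<\nu<0$ and $\nu=0$ respectively.
\end{enumerate}

A \emph{particle content} is a nonzero finite direct sum $(\pi,E)$ of such representations, each summand being labelled as particle or antiparticle: $E=E_a\oplus E_b$. Let $n_h$ be the dimension of the helicity $h$ subspace $E_h$. Wigner's Hilbert space ${\cal H}(E)$ consists of the functions $\Phi:G\to E$ with $\Phi(g\gamma)=\pi(\gamma)^{-1}\Phi(g)$ and $\int\|\Phi\|^2d\mu<\infty$, where $p=gp_0$. The Poincar\'e group acts unitarily by
\begin{equation}
(U(x_1,g_1)\Phi)(g)=e^{ip\cdot x_1}\Phi(g_1^{-1}g).
\end{equation}
We take the Bose or Fermi Fock space over ${\cal H}(E_a)\oplus\overline{{\cal H}(E_b)}$. Its metric is positive and its vacuum is invariant. Complex conjugation reverses both momentum and angular momentum, so $n_h$ counts the particle and antiparticle states of helicity $h$ at each momentum.

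The components of the field are labelled by the vectors $v$ of a Fr\'echet space $V$, on which $G$ has a continuous representation $D$. Covariant wave functions have the form
\begin{equation}
u_v(g)=T\,D(g^{-1})\,v,\qquad TD(\gamma)=\pi(\gamma)T\quad(\gamma\in H), \label{wave}
\end{equation}
where $T:V\to E$ is linear and continuous. We require that each $\|u_v\|$ be bounded by a polynomial in $k$. We also require that $T$ have dense range, which says that no oscillator is missing from the field.

For a test function $\varphi$, let $\Phi(g)=u_v(g)\int\varphi(x)e^{ip\cdot x}d^4x$, with parts $\Phi_a$ and $\Phi_b$ in $E_a$ and $E_b$. The \emph{covariant free field} is
\begin{equation}
\psi_v(\varphi)=a(\Phi_a)+b^\dagger(\overline{\Phi_b}).
\end{equation}
It is antilinear in $v$ and $\varphi$. Directly from the definitions,
\begin{equation}
(\Box-1)\psi_v=0,\qquad
U(x_1,g)\,\psi_v(x)\,U(x_1,g)^{-1}=\psi_{D(g)v}(gx+x_1).
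\end{equation}
The bracket of $\psi$ with itself is zero, and
\begin{align}
[\psi_v(x),\psi_w^\dagger(0)]_\pm&=C_{vw}(x)=\int d\mu\;e^{-ip\cdot x}f_{vw}(p), \label{bracket}\\
f_{vw}(gp_0)&=\langle u_v(g),\kappa\,u_w(g)\rangle .
\end{align}
Here $\kappa=1$, except that $\kappa=-1$ on $E_b$ for Bose statistics. Since $T$ has dense range, the $C_{vw}$ are not all zero. The field is \emph{causal} if every $C_{vw}$ vanishes in the open region $x^2>0$.

\medskip\noindent
{\bf Theorem.} \emph{Fix a particle content and either statistics. A causal covariant free field exists if and only if}
\begin{equation}
n_h=n_{-h}\quad\mbox{\emph{for all} } h. \label{sym}
\end{equation}
\emph{Every such field has infinitely many components.}
\medskip

The representations (a) and (c) satisfy (\ref{sym}) by themselves. If $D_j^\pm$ occurs $M_j^\pm$ times, then for $h>0$ the difference $n_h-n_{-h}$ is the sum of $M_j^+-M_j^-$ over $j=h,h-1,\dots$. So (\ref{sym}) says just that $M_j^+=M_j^-$ for every $j$.

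\section{A test for causality}

Let $f$ be a continuous, polynomially bounded function on $X$. Call it causal if $C(x)=\int d\mu\,e^{-ip\cdot x}f$ vanishes for $x^2>0$. Define
\begin{equation}
Q[f](\omega)=k\int d^2\hat k\;f(\omega,k\hat k).
\end{equation}

\medskip\noindent
{\bf Lemma 1.} \emph{The function $f$ is causal if and only if $Q[f\circ g]$ is a polynomial in $\omega$ for every $g\in G$.}
\medskip

Suppose first that $f$ is causal. Take a smooth $\chi(t)$ with compact support away from $t=0$, and put $\tilde\chi(\omega)=\int\chi(t)e^{-i\omega t}dt$. Then
\begin{equation}
\int dt\,\chi(t)\,C(t,\bx)=\int d\mu\;f\,\tilde\chi(\omega)\,e^{i\bk\cdot\bx}
\end{equation}
is continuous in $\bx$ and vanishes near $\bx=0$. Hence $\int Q[f]\,\tilde\chi\,d\omega=0$. The Fourier transform of $Q[f]$ is thus supported at $t=0$, and $Q[f]$ is a polynomial. The same applies to $f\circ g$, which is also causal.

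For the converse, let $\varphi$ have compact support in $x^2>0$. Write $x=tq$, with $q$ a future unit timelike vector and $t\ne0$, so that $d^4x=|t|^3dt\,dq$. With $\chi_q(t)=|t|^3\varphi(tq)$ we have
\begin{equation}
\int C\varphi\,d^4x=\int dq\int d\mu\;f(p)\,\tilde\chi_q(p\cdot q).
\end{equation}
This converges absolutely, since $q$ stays in a compact set, on which $k\le{\rm const}\,(1+|p\cdot q|)$. If $g$ takes $(1,0,0,0)$ to $q$, the inner integral equals $\int Q[f\circ g]\,\tilde\chi_q\,d\omega$. It is zero, because $\chi_q$ vanishes near $t=0$. This proves the lemma.

We note two consequences. First, a causal $f$ remains causal when multiplied by a polynomial in $p$, since this only differentiates $C$. Second, (\ref{wave}) gives
\begin{equation}
f_{D(g)v,\,D(g)w}(p)=f_{vw}(g^{-1}p). \label{cov}
\end{equation}
So a covariant field can be tested in a single frame: \emph{it is causal exactly when $Q_{vw}=Q[f_{vw}]$ is a polynomial for all $v$ and $w$.}

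The invariant scalar field has $f=1$ and $Q=4\pi k$. It fails because $\sqrt{\omega^2+1}$ is not a rational function. That fact is also the basis of the next two sections.

\section{Why finitely many components are not enough}

Let $V$ be finite-dimensional. Suppose only that $C_{vw}(x)$ are tempered solutions of $(\Box-1)C=0$, sesquilinear in $v,w$, Lorentz covariant, and zero for $x^2>0$. We assume nothing about the metric or the statistics. We shall show that $C_{vw}=0$.

The wave equation puts $C_{vw}$ in the form (\ref{bracket}), with $f_{vw}$ a distribution on $X$. By covariance these distributions span a finite-dimensional $G$-invariant space. As $G$ is transitive on $X$, they are smooth functions.

Decompose this space into irreducible representations $(j_1,j_2)$. On each one, evaluation at $p_0$ is a nonzero $H$-invariant functional, and it determines the functions through (\ref{cov}). The complexified Lie algebra of $H$ acts on $(j_1,j_2)$ as on the product of spins $j_1$ and $j_2$. So an invariant functional exists only for $j_1=j_2$, and is then unique up to a factor. The homogeneous harmonic polynomials in $p$ of degree $2j_1$ already realize that representation on $X$. Therefore every $f=f_{vw}$ is a polynomial in $p$.

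It follows that $|f|^2=\bar f f$ is causal. Its angular integral is a polynomial $A(\omega)$, and by Lemma 1 $kA(\omega)$ is a polynomial too. Hence $A=0$, and so $f=0$.

This proves the last statement of the Theorem. It also settles the question left open in \cite{S16}: the nonzero causal anticommutator of a four-component Dirac tachyon cannot be Lorentz covariant, whatever metric is used.

\section{Helicities come in pairs}

Now let $V$ be arbitrary and suppose the field is causal. Let $V_h$ be the set of vectors of weight $h$ that lie in finite-dimensional rotation-invariant subspaces. By the Peter--Weyl theorem the sum of the $V_h$ is dense in $V$.

The map $TD(L_\tau^{-1})$ preserves weights and has dense range. It therefore takes $V_h$ onto the finite-dimensional space $E_h$, on which $\kappa$ is nondegenerate. The point $(\omega,-k\hat z)$ is obtained from $(\omega,k\hat z)$ by a half turn about the $y$-axis, which exchanges $V_h$ and $V_{-h}$. So, for every $\omega$,
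\begin{equation}
\mbox{the form } f_{vw}(\omega,\pm k\hat z)\mbox{ on } V_h \mbox{ has rank } n_{\pm h}. \label{rank}
\end{equation}

Causality relates these two forms. For $v,w\in V_h$ the function $f_{vw}$ is invariant under $R_\phi$ and contains finitely many spherical harmonics. Thus $f_{vw}=\sum_l c_l(\omega)P_l(\hat k_z)$, a finite sum. Multiply by the polynomial $k^lP_l(\hat k_z)$ and apply Lemma 1. We find that $A_l(\omega)=k^{l+1}c_l(\omega)$ is a polynomial, and hence
\begin{equation}
f_{vw}(\omega,\pm k\hat z)=\pm\sum_l A_l(\omega)\,(\pm k)^{-l-1}.
\end{equation}
Apart from the overall sign, one form is obtained from the other by $k\to-k$.

Take any $v_1,\dots,v_n,w_1,\dots,w_n$ in $V_h$. The two determinants of the matrices $f_{v_iw_j}(\omega,\pm k\hat z)$ are then of the form
\begin{equation}
(\pm1)^n\,[A(\omega)\pm kB(\omega)],
\end{equation}
with $A$ and $B$ rational. Either one vanishes identically only if $A=B=0$, and then so does the other. The two ranks in (\ref{rank}) are therefore equal. This proves that (\ref{sym}) is necessary.

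\section{Fields with infinitely many components}

To prove that (\ref{sym}) is sufficient we use the standard representations of $G$ on homogeneous functions \cite{GGV}. For $j=0,\frac12,1,\dots$ and complex $\rho$, let $V_{j,\rho}$ be the space of smooth functions of a nonzero spinor $\lambda\in\mathbb C^2$ that satisfy
\begin{equation}
v(c\lambda)=\bar c^{\,2j}\,|c|^{-2(1+\rho+j)}\,v(\lambda),\qquad c\in\mathbb C\setminus\{0\}. \label{hom}
\end{equation}
The action is $D(g)v(\lambda)=v(g^{-1}\lambda)$. Such a function is determined by its values on the sphere $|\lambda|=1$. We write $\|v\|_\infty$ for its maximum modulus there, and $(v,w)$ for the $L^2$ product there.

Under rotations $V_{j,\rho}$ contains each spin $l=j,j+1,\dots$ once. The highest vector of spin $l$, and the vectors of weight $h$ in the lowest spin, are
\begin{equation}
v^{(l)}=\frac{\bar\lambda_1^{\,l+j}\lambda_2^{\,l-j}}{|\lambda|^{2(1+\rho+l)}},\qquad
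v_h=\frac{\bar\lambda_1^{\,j+h}\bar\lambda_2^{\,j-h}}{|\lambda|^{2(1+\rho+j)}} .
\end{equation}

Take $\rho>0$ for the rest of this section. Given a unitary representation $\pi$ of $H$ and unit vectors $e_\pm$ in it, define
\begin{equation}
T^\pm v=\int_H d\gamma\;v(\gamma\lambda_\pm)\,\pi(\gamma)e_\pm,\qquad
\lambda_+=(1,0),\quad\lambda_-=(0,1). \label{Tpm}
\end{equation}
Every element of $G$ is a rotation times $L_\tau$ times an element of $H$, and
\begin{equation}
|L_\tau\gamma\lambda_\pm|^2=ky\pm\omega .
\end{equation}
So the integrals converge, and the wave functions obey
\begin{equation}
\|u_v\|\le\|v\|_\infty\int_1^\infty\frac{dy}{(ky\pm\omega)^{1+\rho}}
=\frac{\|v\|_\infty}{\rho\,k\,(k\pm\omega)^{\rho}}
\le\frac{2^\rho}{\rho}\,k^{\rho-1}\|v\|_\infty . \label{bound}
\end{equation}
Invariance of $d\gamma$ gives $T^\pm D(\gamma)=\pi(\gamma)T^\pm$.

Let $T$ be a finite linear combination or direct sum of such maps. The form $Q_{vw}$ is rotation invariant. By Schur's lemma, for vectors with finitely many spin components,
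\begin{equation}
Q_{vw}(\omega)=\sum_l q_l(\omega)\,(\Pi_l v,\Pi_l w),
\end{equation}
where $\Pi_l$ projects on spin $l$. It appears that there are infinitely many conditions to check. In fact there is only one.

\medskip\noindent
{\bf Lemma 2.} \emph{If $q_j$ is a polynomial, then every $Q_{vw}$ is a polynomial of degree at most $2\rho-1$.}
\medskip

Let $N_i$ generate the boost $\exp(s\sigma_i/2)$. On functions on $X$ it is the vector field $-(\omega\,\partial/\partial k_i+k_i\,\partial/\partial\omega)$, which preserves $d\mu$. On a function of $\omega$ alone, $\sum_iN_i^2\chi=k^2\chi''+3\omega\chi'$. Integrating by parts against such functions, we obtain
\begin{equation}
Q\Big[\sum_iN_i^2f\Big]=(k^2Q[f])''-3(\omega Q[f])'
=(k^2\partial_\omega^2+\omega\partial_\omega-1)\,Q[f].
\end{equation}
Now differentiate (\ref{cov}) twice. The result is
\begin{equation}
\sum_i\big(Q_{N_i^2v,\,v}+2Q_{N_iv,\,N_iv}+Q_{v,\,N_i^2v}\big)
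=(k^2\partial_\omega^2+\omega\partial_\omega-1)\,Q_{vv}. \label{rec}
\end{equation}

Put $v=v^{(l)}$. Since $N_i$ is a vector operator, $N_iv$ contains only the spins $l-1$, $l$ and $l+1$. The left side of (\ref{rec}) is therefore a combination of $q_{l-1}$, $q_l$ and $q_{l+1}$ with constant coefficients, and $q_{l-1}$ is absent when $l=j$. The coefficient of $q_{l+1}$ is
\begin{equation}
2\sum_i(\Pi_{l+1}N_iv,\Pi_{l+1}N_iv). \label{coef}
\end{equation}
The derivation $N_1+iN_2$ annihilates $\bar\lambda_1$ and $\lambda_2$, and sends $|\lambda|^2$ to $-2\bar\lambda_1\lambda_2$. Thus
\begin{equation}
(N_1+iN_2)\,v^{(l)}=2(1+\rho+l)\,v^{(l+1)}\ne0,
\end{equation}
and (\ref{coef}) is not zero. The operator on the right of (\ref{rec}) preserves polynomials. By induction, every $q_l$ is a polynomial.

By (\ref{bound}), $|Q_{vw}|\le{\rm const}\;k^{2\rho-1}\|v\|_\infty\|w\|_\infty$. This limits the degree to $2\rho-1$. Finite sums of spins are uniformly dense in $V_{j,\rho}$, and a pointwise limit of polynomials of bounded degree is such a polynomial. This proves the lemma.

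\section{Causal fields for the principal series}

This case can be done directly. Take $V=V_{j,\rho}$ with $\rho=-\frac12+is$, and with $j=0$ or $\frac12$ for the even or odd series. The real plane of spinors $\lambda=(z,\bar z)$ is invariant under $H$. On that plane $v$ has degree $-1-2is$ and parity $(-1)^{2j}$. So we may let $T$ be restriction to the plane. It is nonzero and $\pi$ is irreducible, so its range is dense. Here $\kappa$ is a constant sign.

By (\ref{hom}) we can write
\begin{equation}
\overline{v(\lambda)}\,w(\lambda)=|\lambda|^{-2}F_{vw}(\bn),\qquad
\bn=\lambda^\dagger\boldsymbol\sigma\lambda/|\lambda|^2 ,
\end{equation}
with $F_{vw}$ a smooth function on the unit sphere. The wave function $u_v(L_\tau)$ is the function $\theta\mapsto v(\lambda)$, with $\lambda=L_\tau(e^{i\theta},e^{-i\theta})$. For these spinors $|\lambda|^2=2k$, and $\bn$ runs uniformly around the circle $n_z=\omega/k$. Thus $f_{vw}$ is $\kappa/2k$ times the mean of $F_{vw}$ on that circle. In particular the wave functions are bounded. Rotating to a general direction gives
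\begin{equation}
f_{vw}(p)=\kappa\int\frac{d^2n}{4\pi}\;\delta(\omega-\bn\cdot\bk)\,F_{vw}(\bn).
\end{equation}
Since $k>|\omega|$, we have $k\int d^2\hat k\,\delta(\omega-\bn\cdot\bk)=2\pi$. Therefore
\begin{equation}
Q_{vw}=\frac\kappa2\int d^2n\,F_{vw}(\bn),
\end{equation}
a constant, and the field is causal.

We can also see this in spacetime. When $\omega=\bn\cdot\bk$, the part of $\bk$ transverse to $\bn$ has length 1. The Fourier integral is then elementary:
\begin{equation}
C_{vw}(t,\bx)=\kappa\pi\int d^2n\;\delta(t-\bn\cdot\bx)\,
J_0\big(\sqrt{r^2-t^2}\,\big)\,F_{vw}(\bn),\qquad r=|\bx| .
\end{equation}
Each $\bn$ contributes only on a null plane through the origin, and such a plane contains no timelike vector.

\section{Causal fields for the discrete series}

Let $E=D_j^+\oplus D_j^-$, and let $\kappa_\pm$ be the values of $\kappa$ on the two summands. Take $V=V_{j,\rho}$ with $\rho>0$. Take $T=T^+\oplus T^-$, formed with the vectors $e_\pm$ of (\ref{disc}).

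We evaluate the lowest spin components at $L_\tau$. The vector $T^+D(L_\tau^{-1})v_h$ has weight $h\le j$ and lies in $D_j^+$. So it is zero unless $h=j$, when it is a multiple of $e_+$. We have
\begin{equation}
v_j(L_\tau\gamma\lambda_+)=e^{j\tau}\,\bar\xi^{\,2j}\,(ky+\omega)^{-1-\rho-j},
\end{equation}
and the factor $\bar\xi^{\,2j}$ cancels the matrix element (\ref{disc}). What remains is
\begin{equation}
e^{j\tau}\int_1^\infty\frac{dy}{(ky+\omega)^{1+\rho+j}}=\frac{e^{-\rho\tau}}{(\rho+j)\,k}.
\end{equation}
The calculation for $T^-$ is the same, with $\tau\to-\tau$ and $\xi\leftrightarrow\bar\xi$. Hence
\begin{equation}
u_{v_{\pm j}}(L_\tau)=\frac{e^{\mp\rho\tau}}{(\rho+j)\,k}\;e_\pm,\qquad
u_{v_h}(L_\tau)=0\quad\mbox{for }|h|<j. \label{amp}
\end{equation}
The closure of the range of $T$ is invariant and contains both $e_+$ and $e_-$. It is therefore all of $E$.

The sum of $f_{vv}$ over an orthonormal basis of spin $j$ is rotation invariant, so it may be read off from (\ref{amp}). The vectors $v_j$ and $v_{-j}$ have equal norms. Up to a positive constant, then,
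\begin{equation}
q_j(\omega)=\frac{\kappa_+e^{-2\rho\tau}+\kappa_-e^{2\rho\tau}}{\cosh\tau}.
\end{equation}
Neither term alone is a polynomial in $\omega=\sinh\tau$, but their sum can be:
\begin{align}
\kappa_+=\kappa_-,\quad\rho=\tfrac12:&\qquad q_j=2\kappa_-\,;\\
\kappa_+=-\kappa_-,\quad\rho=1:&\qquad q_j=4\kappa_-\,\omega .
\end{align}
By Lemmas 1 and 2 these fields are causal. The two lines cover both statistics and every labelling of the summands as particle or antiparticle.

\section{Causal fields for the complementary series and for spin zero}

Take $V=V_{0,1/2}$. This is Majorana's representation with spins $0,1,2,\dots$. Form $T^\pm$ with $e_+=e_-=e$, the vector in (\ref{comp}). The lowest component is $v_0=|\lambda|^{-3}$. Its wave functions at $L_\tau$ have weight zero, so they are multiples of $e$:
\begin{equation}
T^\pm D(L_\tau^{-1})v_0=e\int_1^\infty\frac{P_\nu(y)\,dy}{(ky\pm\omega)^{3/2}} . \label{leg}
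\end{equation}
Put $\beta=\nu+\frac12$, so that $0<\beta\le\frac12$. Define $\vartheta\in(0,\pi)$ by $\cos\vartheta=\omega/k$, so that $\sin\vartheta=1/k$. Appendix A shows that the two integrals in (\ref{leg}) are, respectively,
\begin{equation}
\frac{c}{\sqrt k}\,\sin\beta\vartheta\qquad\mbox{and}\qquad
\frac{c}{\sqrt k}\,\sin\beta(\pi-\vartheta), \label{two}
\end{equation}
with the same constant $c>0$. We now choose
\begin{equation}
T=T^-+e^{i\pi\beta}\,T^+ .
\end{equation}
The two sines combine into a pure phase,
\begin{equation}
u_{v_0}(L_\tau)=\frac{c\,\sin\pi\beta}{\sqrt k}\;e^{i\beta\vartheta}\,e .
\end{equation}
So $T$ is nonzero and has dense range. Also $f_{v_0v_0}$ is a constant times $1/k$, which makes $q_0$ constant. By Lemmas 1 and 2 the field is causal.

For the spinless tachyon $\beta=\frac12$, and the answer is very simple. Regard $v$ as a function of the unit vector $\bn$, and substitute $\pm(kn_z-\omega)=1/(ky\pm\omega)$ in (\ref{Tpm}). One finds
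\begin{equation}
u_v(p)=\frac1{2\pi}\int d^2n\;\frac{v(\bn)}{\sqrt{\omega-\bn\cdot\bk-i0}} . \label{scalar}
\end{equation}
Powers of this kind are familiar as plane waves on de Sitter space \cite{BM} and as wave functions of string-localized fields \cite{MSY}. For $v=v_0$ we get $|u_v|^2=8/k$. With the integral given in Section 10 of \cite{S16}, this yields
\begin{equation}
C_{v_0v_0}(t,\bx)=32\pi^2\kappa\;\Theta(r-|t|)\,\frac{J_0\big(\sqrt{r^2-t^2}\,\big)}{r}.
\end{equation}
This single function singles out a time axis, as does the component $v_0$. Boosts mix it with the other components, and the field as a whole has no preferred frame.

We can now finish the proof of the Theorem. A particle content that obeys (\ref{sym}) is a finite sum of representations of types (a) and (c) and of pairs $D_j^+\oplus D_j^-$. Take the direct sum of the spaces $V$, and of the maps $T$, found in Sections 7--9. The range is dense. Brackets between different blocks are zero, and the bracket within each block is causal. Thus (\ref{sym}) is sufficient.

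\section{Interpreting the fields}

Spin does not determine the statistics of these fields. The same freedom is known for ordinary particles when the field has infinitely many components \cite{St}. For either statistics, even polynomials in the fields commute when they are localized in regions that are timelike to each other.

There is an analog of the equal-time commutation rule, with space and time exchanged. All our Fermi fields have constant $Q_{vw}$. A field smeared in time alone is well defined, and (\ref{bracket}) becomes
\begin{equation}
[\psi_v(t,\bx),\psi_w^\dagger(t',\bx)]_+=2\pi\,Q_{vw}\,\delta(t-t').
\end{equation}
By covariance a relation of this form holds on every straight timelike line.

Next, consider the proposal of \cite{S16} that helicity separates particle from antiparticle. That the two branches of the discrete series allow an invariant separation has been noted before; see Perepelitsa \cite{Per}. Section 5 shows that causality requires both branches, and Section 8 joins them in one causal field.

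For example, take Fermi statistics with $E_a=D^-_{1/2}$ and $E_b=D^+_{1/2}$. Every particle then has negative helicity in every frame, and every antiparticle has positive helicity. The number of particles minus the number of antiparticles commutes with the Poincar\'e group. The two lowest components of the field form a rotation spinor. By (\ref{amp}) they involve only the helicities $\mp\frac12$, with amplitudes $e^{\pm\tau/2}/k$.

At large positive $\omega$ these components mainly annihilate left-handed particles. At large negative $\omega$ they mainly create right-handed antiparticles, whose energy $-\omega$ is positive. This is the behavior of a Weyl neutrino field. Restoring $m$, the ratio of the smaller amplitude to the larger is
\begin{equation}
e^{-|\tau|}=\frac{m}{k+|\omega|}.
\end{equation}
An effect of this order was anticipated in \cite{S16}. Here it occurs without any mixing of particles with antiparticles under Lorentz transformations.

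\section{Conclusion and Prospectus}

Poincar\'e covariance, a positive metric and tachyon causality are compatible for free fields. The only restriction on a finite particle content is that opposite helicities occur equally often. In every allowed case we have an explicit field, and in no case can it have finitely many components.

These results concern free fields only. The vacuum is invariant, but it is not a state of lowest energy. That feature belongs to Wigner's representations themselves, since the mass shell extends to $\omega\to-\infty$. We have not shown that the vacuum stays stable when interactions are added, nor addressed the difficulties with scattering theory raised in \cite{J24}.

The next question is whether these fields can be coupled covariantly to ordinary matter, and what causality should mean for the coupled system. The left-handed field of Section 10 is the natural place to begin.

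\appendix
\section*{Appendix A: The Legendre integral}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For $-\frac12<\nu\le0$ and $z>-1$, let
\begin{equation}
I(z)=\int_1^\infty P_\nu(y)\,(y+z)^{-3/2}\,dy .
\end{equation}
Laplace's integral $P_\nu(y)=\pi^{-1}\int_0^\pi(y+\sqrt{y^2-1}\,\cos\phi)^\nu d\phi$ shows that $P_\nu>0$, and (\ref{comp}) shows that $P_\nu\le1$. So $I$ is positive and smooth for $z>-1$.

Let ${\cal L}=\partial_y(y^2-1)\partial_y$. Then ${\cal L}P_\nu=\nu(\nu+1)P_\nu$, and integrating this equation gives $(y^2-1)P_\nu'=O(y)$. Direct differentiation gives
\begin{equation}
{\cal L}\,(y+z)^{-3/2}=\big[(z^2-1)\partial_z^2+3z\partial_z+\tfrac34\big](y+z)^{-3/2}.
\end{equation}
Multiply by $P_\nu(y)$ and integrate by parts. The boundary terms are zero at $y=1$ and $O(y^{-1/2})$ at infinity. With $\beta=\nu+\frac12$ we obtain
\begin{equation}
(1-z^2)I''-3zI'+(\beta^2-1)I=0 .
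\end{equation}
For $z=\cos\vartheta$ this says that $\sin\vartheta\,I(\cos\vartheta)$ is a linear combination of $\sin\beta\vartheta$ and $\cos\beta\vartheta$. The cosine is excluded because $I(1)$ is finite. Therefore
\begin{equation}
I(\cos\vartheta)=c\,\frac{\sin\beta\vartheta}{\sin\vartheta},\qquad c>0 .
\end{equation}
The integrals in (\ref{leg}) are $k^{-3/2}I(\pm\cos\vartheta)$. Since $\sin\vartheta=1/k$, this gives (\ref{two}).

\end{document}
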